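# The critical coupling for stable asymmetric solitons in two-dimensional coupled Bose-Einstein condensates supported by optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two self-attractive planar Bose-Einstein condensates are considered, each carrying a square optical lattice of strength $\varepsilon$, with tunnel coupling $\kappa$ between them. Earlier simulations, performed at $\varepsilon=8$, showed that spontaneous symmetry breaking in this system produces stable asymmetric solitons. We establish rigorously, for all $\varepsilon$, regions of the $(\varepsilon,\kappa)$ plane in which such solitons do and do not exist. Orbitally stable asymmetric solitons exist at all $\kappa<\kappa_*=C_*\sqrt{\varepsilon}$, where $C_*$ is expressed exactly through the Townes profile. At $\kappa\ge 11\sqrt{\varepsilon}$, every positive asymmetric soliton is linearly unstable, whatever its norm, position or shape. In shallow lattices the threshold is exactly $\kappa_*$: stable positive asymmetric solitons exist if and only if $\kappa<\kappa_*$. The existence result holds, with the same constant, for lattices mismatched by $\pi$ and for opposite signs of the nonlinearity in the two layers.

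## I. Introduction

Spontaneous symmetry breaking (SSB) of solitons in two linearly coupled waveguides is well known in one dimension (1D), both in nonlinear fibers [1] and in Bose-Einstein condensates (BECs) [2]. In two dimensions (2D), cubic attraction is critical, and the free-space Townes soliton is unstable. An optical lattice (OL) can stabilize it [3].

Gubeskys and Malomed [4] combined these ingredients in a model of two stacked planar traps. In the system with attraction, they found a supercritical bifurcation that destabilizes symmetric solitons and creates stable asymmetric ones. Their evidence was a Gaussian variational approximation and simulations, reported for lattice strength $\varepsilon=8$ and, mainly, coupling $\kappa=1$. Later works replaced the OL by a harmonic trap [5,6]. In particular, it was observed numerically in Ref. [6] that collapse preempts the SSB if the coupling is too large. For free space and opposite signs of the nonlinearity, perturbative and numerical arguments for the instability of the 2D solitons were given in Ref. [7]. Rigorous results on stabilization by a potential are available for narrow solitons of the single equation [8,9]; see also Ref. [10]. To our knowledge, neither the stability of asymmetric solitons in the model of Ref. [4] nor a limit to it has been proved.

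The objective of this work is to find the parameters for which the SSB can produce stable solitons. The model is [4]

$$
\begin{aligned}
&i\psi_t+\nabla^2\psi+\varepsilon[\cos 2x_1+\cos 2x_2]\psi+|\psi|^2\psi+\kappa\phi=0,\\
&i\phi_t+\nabla^2\phi+\varepsilon[\cos(2x_1+\Delta_1)+\cos(2x_2+\Delta_2)]\phi+\lambda|\phi|^2\phi+\kappa\psi=0,
\end{aligned}\tag{1}
$$

with $\varepsilon,\kappa>0$. Except in Section V, we consider the symmetric attraction-attraction (AA) system, $\lambda=1$, $\Delta_1=\Delta_2=0$. A soliton is a solution $(\psi,\phi)=e^{-i\mu t}(u,v)$ with $u,v\in H^1(\mathbb R^2)$. It is called *positive* if $u,v>0$, and *asymmetric* if $u\not\equiv v$. Its norm is $N=\int(u^2+v^2)$. The fundamental symmetric and asymmetric AA solitons belong to the positive class.

Let $Q$ be the Townes soliton, i.e., the positive radial solution of $-\nabla^2Q+Q=Q^3$. Define

$$
N_T=\int Q^2,\qquad M=\int|x|^2Q^2,\qquad K=\int Q\,(1-\nabla^2)^{-1}Q,\qquad
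\kappa_*=C_*\sqrt\varepsilon,\quad C_*=\sqrt{2M/K}.\tag{2}
$$

We prove three statements.

**(A)** *For any $\varepsilon,\kappa>0$ and all sufficiently large $-\mu$, there is a family of positive asymmetric solitons with*

$$
N=N_T-\frac{K(\kappa_*^2-\kappa^2)}{\mu^2}+o(\mu^{-2}).\tag{3}
$$

*They are linearly and orbitally stable if $\kappa<\kappa_*$, and linearly unstable if $\kappa>\kappa_*$.*

**(B)** *For any $\varepsilon>0$ and $\kappa\ge11\sqrt\varepsilon$, every positive asymmetric soliton is linearly unstable.*

**(C)** *There is $\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$ and $\kappa\ge\kappa_*$, every positive asymmetric soliton is linearly unstable. Hence, for $\varepsilon<\varepsilon_0$, linearly stable positive asymmetric solitons exist if and only if $\kappa<\kappa_*$.*

Statements (B) and (C) make no assumption about the norm, width, parity or number of peaks of the soliton.

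Since $\int|\nabla Q|^2=N_T$, the uncertainty inequality gives $M\ge N_T$, and Jensen's inequality in Fourier space gives $N_T/2<K<N_T$. Thus $C_*>\sqrt2$. At $\varepsilon=8$ this yields $\kappa_*>4$, so the case studied in Ref. [4] lies well inside the stability region of (A). The published values $N_T\approx11.7$ and $M\approx13.9$ [10] place $C_*$ between $1.5$ and $2.2$.

The paper is organized as follows. Section II sets up the stability problem. Statement (A) is proved in Section III, and (B) and (C) in Section IV. Section V extends (A) to asymmetric models, and Section VI concludes the paper.

## II. Formulations: stationary equations, the stability criterion, and rescaling

### A. Stationary equations

We set

$$
V=2\varepsilon(\sin^2x_1+\sin^2x_2),\qquad \omega=-\mu-2\varepsilon,\qquad H=-\nabla^2+V+\omega .
$$

Then $0\le V\le4\varepsilon$, the Hessian satisfies $\|D^2V\|\le4\varepsilon$, and $|\nabla V|^2\le8\varepsilon V$. A positive soliton $w=(u,v)$ solves

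$$
Hu-\kappa v=u^3,\qquad Hv-\kappa u=v^3.\tag{4}
$$

For $p=(u+v)/2$ and $q=(u-v)/2$, which satisfy $p>|q|$, this becomes

$$
(H-\kappa)p=p^3+3pq^2,\qquad (H+\kappa)q=q^3+3p^2q.\tag{5}
$$

Because $p$ is a positive solution of the first equation, we have, in the sense of quadratic forms,

$$
H-\kappa\ \ge\ p^2+3q^2.\tag{6}
$$

It follows that every positive soliton lies in the semi-infinite gap. Indeed, let $b_0>0$ be the periodic ground state of $-\nabla^2+V$, with eigenvalue $E_0$. Testing (6) on $\eta b_0$ gives

$$
\int p^2\eta^2b_0^2\le\int|\nabla\eta|^2b_0^2+(E_0+\omega-\kappa)\int\eta^2b_0^2 .
$$

In 2D there are logarithmic cutoffs $\eta\to1$ with $\int|\nabla\eta|^2\to0$. Therefore $E_0+\omega-\kappa>0$. As a consequence, $w$ and its derivatives decay exponentially, which justifies the integrations by parts below.

### B. The stability criterion

Real and imaginary parts of a small perturbation obey $\xi_t=L_-\eta$, $\eta_t=-L_+\xi$, where

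$$
L_-=\begin{pmatrix}H-u^2&-\kappa\\-\kappa&H-v^2\end{pmatrix},\qquad L_+=L_--2\,\mathrm{diag}(u^2,v^2).
$$

A soliton is *linearly unstable* if this system has an exponentially growing eigenmode, and *linearly stable* otherwise. It is *orbitally stable* if solutions of (1) that start $H^1$-close to it remain close to it for all $t>0$, up to a common phase. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and set $B(\xi,\xi')=\langle\xi,L_+\xi'\rangle$, $B(\xi)=B(\xi,\xi)$.

*A positive soliton is linearly stable if and only if*

$$
B(\xi)\ge0\quad\text{for all real }\xi\in H^1\times H^1\text{ with }\langle\xi,w\rangle=0.\tag{7}
$$

This is the Vakhitov-Kolokolov argument [11], which we recall for the two-component case. The form of $L_-$, evaluated on $(fu,gv)$, equals $\int[u^2|\nabla f|^2+v^2|\nabla g|^2+\kappa uv(f-g)^2]$. Hence $L_-\ge0$, and its kernel is spanned by $w$. The essential spectrum is strictly positive, so $L_-$ is invertible on $w^\perp$. Put $b(\xi)=\langle\xi,L_-^{-1}\xi\rangle$ there.

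An eigenmode proportional to $e^{\Gamma t}$, with $\Gamma\ne0$, has $\xi\perp w$ and $B(\xi)=-\Gamma^2b(\xi)$. Thus (7) excludes growth.

Conversely, let (7) fail, and minimize $B$ on $w^\perp$ subject to $b=1$. The inequality $\|\xi\|^4\le\langle\xi,L_-\xi\rangle\, b(\xi)$ implies $B(\xi)\ge\frac12\langle\xi,L_-\xi\rangle-Cb(\xi)$. The infimum, $-\Gamma^2<0$, is therefore finite, and minimizing sequences are bounded in $H^1$. Both $B$ and $b$ are weakly lower semicontinuous, so the infimum is attained. The minimizer satisfies $L_+\xi=-\Gamma^2L_-^{-1}\xi+cw$. Together with $\eta=\Gamma L_-^{-1}\xi-(c/\Gamma)w$, it forms a mode that grows as $e^{\Gamma t}$.

We also use the theorem of Grillakis, Shatah and Strauss [12], in the following form. Let $w$ be a $C^1$ family with $L_-\ge0$ and $\ker L_-=\mathrm{span}\,w$. Suppose that $L_+$ has exactly one negative eigenvalue and no kernel, and that the essential spectra are strictly positive. If $dN/d\omega>0$, then (7) holds and $w$ is orbitally stable. If $dN/d\omega<0$, then (7) fails.

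### C. Translations, dilation, and rescaling

Differentiating (4) gives $L_+\partial_jw=-(\partial_jV)w$. From this identity and from (4) itself,

$$
\int(\partial_jV)|w|^2=0,\qquad B(\partial_jw)=\tfrac12\int(\partial_j^2V)|w|^2.\tag{8}
$$

For a center $x_0$, we put $X=x-x_0$, $G=2V+X\cdot\nabla V$, and $z=w+X\cdot\nabla w$. Differentiating the equations obeyed by $a\,w(x_0+aX)$ at $a=1$ gives

$$
L_+z=-(2\omega+G)w+2\kappa(v,u).\tag{9}
$$

Integration by parts shows that $z$ is orthogonal to both $w$ and $(v,u)$, and that

$$
B(z)=\tfrac12\int\big(3X\cdot\nabla V+X\cdot D^2V\,X\big)|w|^2.\tag{10}
$$

The use of the dilation $z$ to detect instability is standard for the single equation; see, e.g., Ref. [13].

For narrow solitons, we define

$$
\Omega=\omega+V(x_0),\quad y=\sqrt\Omega\,X,\quad w=\sqrt\Omega\,\tilde w(y),\quad \tau=\frac\kappa\Omega,\quad \tilde V(y)=\frac{V(x)-V(x_0)}{\Omega}.\tag{11}
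$$

Then $\tilde w=(\tilde u,\tilde v)$ obeys (4) and (8)-(10), with $(\omega,\kappa,V)$ replaced by $(1,\tau,\tilde V)$.

We need two known facts [14,15]. Every nonzero nonnegative $H^1$ solution of the Townes equation is a translate of $Q$. The operator $L_Q=-\nabla^2+1-3Q^2$ has exactly one negative eigenvalue, and its kernel is spanned by $\partial_1Q$ and $\partial_2Q$.

Finally, suppose that $\tau\to0$, $\|\tilde V\|_\infty\to0$, and $\tilde w\to(Q,0)$ in $H^2$. Then

$$
|\tilde w|\le Ce^{-|y|/2},\qquad \|e^{|y|/4}\tilde v\|+\|\tilde v\|_\infty\le C\tau.\tag{12}
$$

The first bound follows from the maximum principle, as $|\tilde u|+|\tilde v|$ is a subsolution of $-\nabla^2+1/2$ outside a fixed disk. The second follows from

$$
\tilde v=(1-\nabla^2)^{-1}\big[\tau\tilde u+(\tilde v^2-\tilde V)\tilde v\big].\tag{13}
$$

Indeed, $(1-\nabla^2)^{-1}$ is bounded in both norms, and $\|\tilde v^2-\tilde V\|_\infty\to0$.

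## III. Analytical results: stable asymmetric solitons

The construction follows the method used for semiclassical bound states of a single equation [8-10,16]. The new element is the contribution of the second component to the slope of $N(\omega)$, which has the same order as the contribution of the OL and the opposite sign.

### A. Existence and spectrum

Take $x_0=0$ in (11), and let $s=1/\omega$. Then $\tau=\kappa s$ and $\|\tilde V\|_\infty\le4\varepsilon s$. At $s=0$, the rescaled equations have the solution $(Q,0)$. The linearization about it, $\mathrm{diag}(L_Q,1-\nabla^2)$, is invertible on functions that are even in both coordinates.

For small $s$, the implicit-function theorem gives a locally unique even solution, with $\tilde w\to(Q,0)$ in $H^2$. The same theorem, applied in the original variables, shows that the family is $C^1$ in $\omega$. By (12), the norm of $v$ is $O(s)$, so the solitons are asymmetric. In the rest of this section, $L_\pm$, $B$, $G$ and $z$ refer to the rescaled problem.

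The operator $L_-$ is a small bounded perturbation of $\mathrm{diag}(-\nabla^2+1-Q^2,\,1-\nabla^2)$. The lowest eigenvalue of the latter, zero, is simple and isolated. As $L_-\tilde w=0$, the soliton is the ground state of $L_-$. The off-diagonal entries of $L_-$ are negative, so $\tilde u,\tilde v>0$ by the Perron-Frobenius theorem.

Similarly, $L_+$ has one eigenvalue close to the negative eigenvalue of $L_Q$, and two small eigenvalues $\nu_1,\nu_2$. The rest of its spectrum is positive and separated from zero. By the reflection symmetries, the eigenfunction $e_j$ of $\nu_j$ may be chosen odd in $y_j$, with $e_j\to(\partial_jQ,0)$.

We have $|\partial_j\tilde V|\le4\varepsilon s^2|y_j|$, and $s^{-2}\partial_j\tilde V\to4\varepsilon y_j$ pointwise. Projecting $L_+\partial_j\tilde w=-(\partial_j\tilde V)\tilde w$ onto $e_j$, and using (12), gives

$$
\nu_j\big(\|\partial_jQ\|^2+o(1)\big)=-4\varepsilon s^2\int y_jQ\,\partial_jQ+o(s^2)=2\varepsilon s^2N_T+o(s^2).
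$$

Thus $\nu_j>0$. Hence $L_+$ has exactly one negative eigenvalue and no kernel.

### B. The slope of the norm

Write (9) as $L_+z=-2\tilde w+f$, where $f=-G\tilde w+2\tau(\tilde v,\tilde u)$. Since $z\perp\tilde w$, we have $\langle f,z\rangle=B(z)$. Substituting $\tilde w=(f-L_+z)/2$ then gives the exact relation

$$
4\langle\tilde w,L_+^{-1}\tilde w\rangle=\langle f,L_+^{-1}f\rangle-B(z).\tag{14}
$$

Here $|G|\le Cs^2|y|^2$, so (12) implies $f/s\to(0,2\kappa Q)$ in $L^2$. On even functions, $L_+^{-1}$ converges in norm to $\mathrm{diag}(L_Q^{-1},(1-\nabla^2)^{-1})$. From this, and from (10) with dominated convergence,

$$
\langle f,L_+^{-1}f\rangle=4\kappa^2Ks^2+o(s^2),\qquad B(z)=8\varepsilon Ms^2+o(s^2).
$$

Differentiation of (4) with respect to $\omega$ gives $dN/d\omega=-2s\langle\tilde w,L_+^{-1}\tilde w\rangle$. Therefore,

$$
\frac{dN}{d\omega}=\frac{2(2\varepsilon M-\kappa^2K)}{\omega^3}+o(\omega^{-3})=\frac{2K(\kappa_*^2-\kappa^2)}{\omega^3}+o(\omega^{-3}).\tag{15}
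$$

Integration from $\omega=\infty$ yields (3). The criteria of Section II B give stability for $\kappa<\kappa_*$ and instability for $\kappa>\kappa_*$. This proves (A).

By contrast, every positive *symmetric* soliton with $\omega>2\kappa$ is unstable. Indeed, $\xi=(u,-u)$ is orthogonal to $w=(u,u)$, and $B(\xi)=4\int(\kappa u^2-u^4)$, while (4) gives $\int u^4>(\omega-\kappa)\int u^2$. Thus, for $\kappa<\kappa_*$ and large $-\mu$, the symmetric states are unstable and the two mirror-image asymmetric ones are stable.

## IV. Analytical results: instability at stronger coupling

Throughout this section, $w$ is a positive asymmetric soliton that satisfies (7). We first show that stability forces it to be localized. We then test $B$ on a combination of the dilation and a transfer of norm between $p$ and $q$.

### A. Localization implied by stability

We use the variables $\Phi=(p,q)$ of (5), in which the scalar product and $B$ are both divided by $2$. Define

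$$
P=\int p^2,\quad R=\int q^2,\quad n=P+R,\qquad \alpha=\int p^4,\quad\beta=\int q^4,\quad\gamma=\int p^2q^2,
$$

$$
F=p^4+q^4+6p^2q^2,\qquad I=\int F=\alpha+\beta+6\gamma .
$$

Note that $0<R<P$. Averages with the weights $|\Phi|^2/n$, $p^2/P$ and $q^2/R$ are denoted by $\langle\cdot\rangle$, $\langle\cdot\rangle_p$ and $\langle\cdot\rangle_q$. We choose $x_0=\langle x\rangle$, and put $r=|X|$, $\sigma^2=\langle r^2\rangle$.

For real functions $f$ and $g$, Eqs. (5) give

$$
B\big((fp,gq)\big)=\int\big[p^2|\nabla f|^2+q^2|\nabla g|^2-2f^2p^4-2g^2q^4-12fg\,p^2q^2\big].\tag{16}
$$

**The total width.** Taking $f=g=X_j$ in (16), applying (7), and summing over $j$, we obtain

$$
\int r^2F\le n.\tag{17}
$$

Next, take $f=g=r^2-\sigma^2$. By (7) and the Cauchy-Schwarz inequality,

$$
4n\sigma^2\ge2\int(r^2-\sigma^2)^2F\ge2I\Big(\sigma^2-I^{-1}\!\int r^2F\Big)^2 .
$$

With (17), this gives $\sigma^2-n/I\le\sigma\sqrt{2n/I}$. Solving the quadratic inequality, we find

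$$
\sigma^2\le(2+\sqrt3)\,n/I.\tag{18}
$$

**The transfer mode.** The vector $\zeta=(p/P,-q/R)$ is orthogonal to $\Phi$. Let $a=\sqrt\alpha/P$, $b=\sqrt\beta/R$, and $\theta=\gamma/\sqrt{\alpha\beta}\le1$. Then (16) gives

$$
0\le B(\zeta)=\frac{12\gamma}{PR}-\frac{2\alpha}{P^2}-\frac{2\beta}{R^2}=12\theta ab-2a^2-2b^2.\tag{19}
$$

Maximizing the last expression over either $a$ or $b$ shows that

$$
B(\zeta)\le(18\theta^2-2)\min(a,b)^2\le16\theta^2\min(a,b)^2 .
$$

Further, $n\min(a,b)\le\sqrt\alpha+\sqrt\beta$, and $\theta^2(\sqrt\alpha+\sqrt\beta)^2\le\alpha+\beta+2\gamma\le I$. Hence

$$
B(\zeta)\le16I/n^2.\tag{20}
$$

The first inequality in (19), together with $\gamma^2\le\alpha\beta$, also gives

$$
\beta\le6\gamma R/P,\qquad \gamma\le6\alpha R/P.\tag{21}
$$

Now test (6) on $q$ and use the second equation in (5). The result is $\beta+3\gamma-2\kappa R\ge\gamma+3\beta$, so that

$$
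\kappa R\le\gamma.\tag{22}
$$

By (21) and (22), $\kappa n^2/P\le\gamma(P/R+2+R/P)\le6\alpha+3\gamma\le6I$. Combining this with (18), we conclude that

$$
\kappa\le\frac{6I}{n},\qquad \frac nP\,\sigma^2\le\frac{6(2+\sqrt3)}{\kappa}.\tag{23}
$$

**The width of $q$.** A separate estimate is needed for $q$, because $R/n$ is arbitrarily small near a bifurcation point. Let $T=H-\kappa-3p^2-3q^2$, so that $B((f,0))=\langle f,Tf\rangle$. By (7), $T\ge0$ on $p^\perp$. Hence $T$ cannot be negative definite on a two-dimensional space. Since $Tp=-2p^3$, it follows that $T\ge0$ on the orthogonal complement of $p^3$ as well.

Let $c$ be the center of mass of the weight $p^3|q|$. Then $f_j=(x_j-c_j)|q|$ is orthogonal to $p^3$. The second equation in (5) gives

$$
0\le\langle f_j,Tf_j\rangle=R-2\int(\kappa+q^2)(x_j-c_j)^2q^2 .
$$

Thus $\langle|x-c|^2\rangle_q\le1/\kappa$.

To locate $c$, we use $\int rp^3|q|\le\sqrt{n\gamma}$, which follows from (17), and the Hölder inequality $\int p^3|q|\ge\gamma^{3/2}\beta^{-1/2}$. With (21) and (22), they yield

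$$
|c-x_0|^2\le\frac{n\beta}{\gamma^2}\le\frac{6nR}{P\gamma}\le\frac{12}\kappa .
$$

Consequently,

$$
\langle r^2\rangle_q\le(1+\sqrt{12})^2/\kappa<20/\kappa.\tag{24}
$$

### B. Lattices of arbitrary strength

In the present variables, (9) reads $L_+z=-(2\omega+G)\Phi+2\kappa(p,-q)$. Therefore,

$$
B(z,\zeta)=4\kappa-\delta,\qquad \delta=\langle G\rangle_p-\langle G\rangle_q=\frac nP\big(\langle G\rangle-\langle G\rangle_q\big).
$$

Both $z$ and $\zeta$ are orthogonal to $\Phi$, and $B$ is nonnegative on $\Phi^\perp$. The Cauchy-Schwarz inequality for $B$, with (20), gives

$$
(4\kappa-\delta)^2\le B(z)B(\zeta)\le16\,B(z)\,I/n^2.\tag{25}
$$

Since $\langle X\rangle=0$, we have

$$
\langle X\cdot\nabla V\rangle=\big\langle X\cdot[\nabla V-\nabla V(x_0)]\big\rangle\le4\varepsilon\sigma^2.\tag{26}
$$

Hence $B(z)\le8\varepsilon\sigma^2n$, by (10). Using (18), the right-hand side of (25) is at most $128(2+\sqrt3)\varepsilon<(22)^2\varepsilon$.

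It remains to bound $\delta$. The vectors $\partial_j\Phi$ are orthogonal to $\Phi$, so (7) and (8) give $\langle\sin2x_j\rangle=0$ and $\langle\cos2x_j\rangle\ge0$. Thus

$$
\langle\cos2x_j\rangle=|\langle e^{2ix_j}\rangle|\ge\langle\cos2X_j\rangle\ge1-2\langle X_j^2\rangle .
$$

It follows that $\langle V\rangle\le2\varepsilon\sigma^2$, and, with (26), that $\langle G\rangle\le8\varepsilon\sigma^2$. On the other hand, $G\ge2V-r\sqrt{8\varepsilon V}\ge-\varepsilon r^2$ pointwise. By (23), (24) and $n/P<2$,

$$
\delta\le\big[48(2+\sqrt3)+40\big]\frac\varepsilon\kappa<\frac{220\,\varepsilon}\kappa .
$$

Inequality (25) now implies

$$
4\kappa<22\sqrt\varepsilon+220\,\varepsilon/\kappa .
$$

This is impossible for $\kappa\ge11\sqrt\varepsilon$, where the left-hand side is at least $44\sqrt\varepsilon$ and the right-hand side is at most $42\sqrt\varepsilon$. Statement (B) is proved.

### C. The exact threshold in shallow lattices

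Suppose that (C) is false. Then there is a sequence of positive asymmetric solitons satisfying (7), with $\varepsilon\to0$ and, by (B), $\kappa_*\le\kappa<11\sqrt\varepsilon$. Below, $\lesssim$, $\asymp$ and $O(\cdot)$ involve constants that are uniform along the sequence, and we pass to subsequences when necessary.

**Step 1: the solitons cannot be broad.** We have $|G|\lesssim\varepsilon(1+r)$. By (23) and (24),

$$
|\langle G\rangle|+|\delta|\lesssim\varepsilon\kappa^{-1/2}=o(\kappa).\tag{27}
$$

The identity $\langle L_+z,\Phi\rangle=\langle z,L_+\Phi\rangle=-I$ takes the form

$$
I=\big[2(\omega-\kappa)+\langle G\rangle\big]n+4\kappa R .
$$

Here $0\le4\kappa R\le2I/3$, by (22). With (23) and (27), this shows that $\omega-\kappa\asymp\omega\asymp I/n$. In particular, $\omega>\kappa$.

Multiplying (5) by $\Phi$ and by $r^2\Phi$, and dropping nonnegative terms, we obtain

$$
\int|\nabla\Phi|^2\le I,\qquad \int r^2|\nabla\Phi|^2\le2n+\int r^2F\le3n.\tag{28}
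$$

The uncertainty inequality then gives $\sigma^2\ge n/I$. Together with (18), this means that $\sigma^2\asymp n/I\asymp1/\omega$.

A broad soliton averages the OL out. To quantify this, we integrate by parts and use (28):

$$
\Big|\int X_j^2\cos(2x_j)|\Phi|^2\Big|\le\int\big(r|\Phi|^2+r^2|\Phi||\nabla\Phi|\big)\le(1+\sqrt3)\,\sigma n .
$$

Also, $|\langle X\cdot\nabla V\rangle|\lesssim\varepsilon\sigma$. Hence (10) gives $B(z)\lesssim\varepsilon\sigma n$. Inserting this in (25), and using (27), we find $\kappa^2\lesssim\varepsilon/\sigma$. Since $\kappa^2\ge C_*^2\varepsilon$, we conclude that $\sigma\lesssim1$, i.e., $\omega\gtrsim1$.

**Step 2: they approach a single Townes soliton.** Test (6) on a cutoff that equals $1$ at $r\le2\sigma$ and vanishes at $r\ge3\sigma$. This gives

$$
\int_{r\le2\sigma}p^2\lesssim1+\sigma^2(\omega+4\varepsilon)\lesssim1 .
$$

By Chebyshev's inequality, that disk contains at least three quarters of $n$. As $|\Phi|^2\le2p^2$, we obtain $n\lesssim1$. The Gagliardo-Nirenberg inequality, $I\lesssim n\int|\nabla\Phi|^2\le nI$, gives $n\gtrsim1$.

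We now return to the components $(u,v)$ and rescale by (11). Until the end of the proof, $B$, $G$ and $z$ refer to the rescaled problem. We have $\Omega\asymp\omega\gtrsim1$, so $\tau\to0$ and $\|\tilde V\|_\infty\to0$. Moreover, (8) implies $|\nabla V(x_0)|\le4\varepsilon\sigma$. Since $\varepsilon/\Omega^2\asymp\tau^2$, it follows that

$$
|\tilde V|+|G|\lesssim\tau^2(1+|y|^2).\tag{29}
$$

The functions $\tilde w$ are bounded in $H^1$, have bounded second moments, and have norms bounded away from zero. Hence they converge to a nonzero limit in $L^2\cap L^6$, and, by the equations, in $H^2$. Each component of the limit is a nonnegative solution of the Townes equation.

If both components were nonzero, $B$ would be negative definite on the span of $(\tilde u,0)$ and $(0,\tilde v)$. Indeed, its matrix in this basis would tend to $-2\,\mathrm{diag}(\int Q^4,\int Q^4)$. This contradicts (7). Interchanging the layers if necessary, and recalling that $\int y|\tilde w|^2=0$, we conclude that $\tilde w\to(Q,0)$. In particular, (12) applies.

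**Step 3: the rate of convergence.** The difference $h=\tilde u-Q$ satisfies

$$
L_Qh=(3Qh+h^2)h-\tilde V\tilde u+\tau\tilde v,\qquad 2\int yQh=-\int y\,(h^2+\tilde v^2).
$$

By (12) and (29), both right-hand sides are bounded by $o(1)\|h\|+O(\tau^2)$, the first one in $L^2$. The matrix $\int y_jQ\,\partial_kQ=-\frac12N_T\delta_{jk}$ is nonsingular, so the second relation controls the component of $h$ in $\ker L_Q$. Therefore $\|h\|=O(\tau^2)$. Using (12), (13) and (29), we obtain

$$
\int\tilde u\tilde v=\tau K+O(\tau^3),\qquad \int|y|^2\,\big||\tilde w|^2-Q^2\big|=O(\tau^2).\tag{30}
$$

**Step 4: a negative direction.** Let $\zeta'=(-\rho\tilde u,\tilde v)$, where $\rho=\|\tilde v\|^2/\|\tilde u\|^2=O(\tau^2)$. This vector is orthogonal to $\tilde w$. The stationary equations and (9), with the estimates (12), (29) and (30), give

$$
\begin{aligned}
B(\zeta')&=\tau(1+\rho)^2\!\int\tilde u\tilde v-2\rho^2\!\int\tilde u^4-2\!\int\tilde v^4=\tau^2K+O(\tau^4),\\
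B(z,\zeta')&=2\tau(1-\rho)\!\int\tilde u\tilde v-\int G(\tilde v^2-\rho\tilde u^2)=2\tau^2K+O(\tau^4).
\end{aligned}
$$

Hence

$$
B(z-2\zeta')=B(z)-4\tau^2K+O(\tau^4).\tag{31}
$$

The Hessian of $\tilde V$ is diagonal, with entries $4\varepsilon\Omega^{-2}\cos(2x_{0,j}+ky_j)$, where $k=2/\sqrt\Omega$. Define

$$
\chi(k)=\frac2M\int y_1^2Q^2\cos(ky_1)\,dy .
$$

In (10), we estimate the first term as in (26), and evaluate the second by means of (30) and the evenness of $Q$. This gives

$$
B(z)\le\frac{2\varepsilon}{\Omega^2}\Big[(3+|\chi(k)|)M+O(\tau^2)\Big].\tag{32}
$$

The function $\chi$ is the characteristic function of an even probability density with finite variance. Hence $1-|\chi(k)|\gtrsim k^2$ on any bounded interval, and $k$ is bounded by Step 1.

The assumption $\kappa\ge\kappa_*$ means that $4\tau^2K\ge8\varepsilon M/\Omega^2$. Also, $\tau^2\asymp\varepsilon/\Omega^2$. Thus (31) and (32) yield, with positive constants $c_1$ and $c_2$,

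$$
B(z-2\zeta')\le\frac{2\varepsilon}{\Omega^2}\Big[-\frac{c_1}\Omega+\frac{c_2\,\varepsilon}{\Omega^2}\Big].
$$

This is negative for small $\varepsilon$, because $\Omega\gtrsim1$. As $z-2\zeta'\perp\tilde w$, we have a contradiction with (7). Statement (C) is proved, including the borderline case $\kappa=\kappa_*$.

## V. Asymmetric models

Reference [4] also reported examples of stable solitons for opposite signs of the nonlinearity, and for maximally mismatched OLs. *Statement (A), with the same $\kappa_*$ and the same expansion (3), holds for $\lambda=\pm1$ and $\Delta_1,\Delta_2\in\{0,\pi\}$.* The solitons are dominated by the self-attractive component $\psi$.

To see this, note that the second equation in (4) now contains $\lambda v^3$ and the potential $V_2(x)=V(x_1+\Delta_1/2,\,x_2+\Delta_2/2)$. This potential is again even in both coordinates. After the rescaling of Section III, it satisfies

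$$
0\le\tilde V_2\le4\varepsilon s,\qquad|\nabla\tilde V_2|\le4\varepsilon s^2|y|,\qquad\|D^2\tilde V_2\|\le4\varepsilon s^2 .
$$

The limit problem at $s=0$ is unchanged. Therefore the construction, the bounds (12), and the properties of $L_-$ required in Section II B carry over.

In (9), (10) and the identity for $L_+\partial_j\tilde w$, the new potential acts only on $\tilde v=O(s)$. Its contributions to $f$, $B(z)$ and $L_+\partial_j\tilde w$ are $O(s^2)$, $O(s^4)$ and $O(s^3)$, respectively. The leading terms of these quantities have orders $s$, $s^2$ and $s^2$. Hence the sign of $\nu_j$ and the slope (15) remain the same, which proves the claim.

## VI. Conclusion

We have shown that the ability of SSB to create stable 2D solitons in tunnel-coupled attractive BECs is controlled by the ratio $\kappa/\sqrt\varepsilon$. Up to a constant, this is the ratio of the tunneling rate to the frequency of small oscillations in a lattice well. For every lattice strength, stable positive asymmetric solitons exist at $\kappa<C_*\sqrt\varepsilon$ and are absent at $\kappa\ge11\sqrt\varepsilon$. In shallow lattices, $C_*\sqrt\varepsilon$ is the exact boundary.

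The scenario found in Ref. [4] is therefore limited to sufficiently weak coupling. In the regions covered by (B) and (C), a branch of positive asymmetric solitons is unstable along its whole length. It cannot emerge from the bifurcation as a stable branch, and it cannot become stable at a turning point, as it does in 1D couplers.

Several questions remain open. The proof of (C) does not give a numerical value of $\varepsilon_0$. For deeper lattices, the largest coupling that admits stable positive asymmetric solitons is only shown to lie between $C_*\sqrt\varepsilon$ and $11\sqrt\varepsilon$. We have not proved that the stable family of (A) connects to the bifurcation point. Vortices, sign-changing solitons and the repulsion-repulsion system require other methods, as $L_-$ is not sign-definite for them.
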